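# Characterizing the Top Cycle without Pairwiseness

Claude

*Autonomous unpublished manuscript*

**Abstract.** By the Gibbard-Satterthwaite theorem, non-imposition and strategyproofness force a single-valued voting rule to be dictatorial. Brandt and Lederer showed that similar axioms lead to the top cycle for set-valued social choice correspondences (SCCs), provided that outcomes depend only on majority margins. We replace this informational restriction by continuity in the vote shares. Our main theorem states that every continuous, non-imposing, and Fishburn-group-strategyproof SCC returns a dominant set at every profile if it is generically single-valued when only two alternatives are ranked first. The top cycle is thus the finest such SCC, although no axiom mentions majorities or requires neutrality. For Condorcet extensions, individual strategyproofness suffices. Without continuity, we obtain a similar result for Gärdenfors' preference extension, whereas Fishburn's extension admits strategyproof Condorcet extensions with polylogarithmically many winners. Finally, we give strategyproof SCCs that are almost always single-valued when there are many voters and alternatives.

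## 1 Introduction

Gibbard (1973) and Satterthwaite (1975) proved that a voting rule with at least three possible outcomes is manipulable or dictatorial. Their theorem assumes that every election has a single winner. It is therefore natural to ask which rules become available when ties are allowed, and how many ties are needed.

The answer depends on how voters compare sets of alternatives. We mainly use Fishburn's extension, under which a change of the outcome is an improvement only if all added alternatives are better than all old winners and all removed alternatives are worse than all new winners. Several social choice correspondences (SCCs) are strategyproof in this sense. A prominent one is the *top cycle*, which returns the smallest *dominant set*, i.e., the smallest set whose members beat all outsiders in majority comparisons.

Brandt and Lederer (2023) showed that every neutral, homogeneous, non-imposing, and strategyproof SCC returns dominant sets if it is *pairwise*, meaning that it depends only on majority margins. This assumption has no counterpart in the Gibbard-Satterthwaite theorem. It excludes plurality and runoff rules from the outset, and it places majority comparisons among the premises of a theorem about majority comparisons. It is also essential to their proof, which repeatedly transfers a change of preferences to a newly added voter. Their result thus leaves open whether the top cycle is singled out by incentives or by the restriction on information.

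In this paper, we show that incentives suffice for continuous SCCs. We keep non-imposition and group-strategyproofness, and we weaken single-valuedness to the requirement that ties are exceptional in *two-horse races*, where everybody ranks one of two alternatives first. Every continuous SCC with these properties returns a dominant set at every profile. For Condorcet extensions, the same conclusion follows from individual strategyproofness. These theorems treat profiles as vectors of vote shares, and we derive a version for finite electorates that covers rules defined by integer linear inequalities.

We then examine the two ways around these results. If continuity is dropped, the top cycle remains unavoidable on sufficiently diverse profiles under Gärdenfors' slightly stronger extension, but not under Fishburn's. If Condorcet-consistency is dropped and only individuals manipulate, ties can become rare: with many alternatives, Borda's rule can be made strategyproof by changing it on a vanishing fraction of profiles.

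## 2 Related Work

Gärdenfors (1976, 1979) introduced the strategyproofness notions used here, building on Fishburn (1972). More demanding notions lead to impossibilities (Duggan and Schwartz, 2000; Barberà et al., 2001; Ching and Zhou, 2002). Brandt and Brill (2011) give sufficient conditions for strategyproofness that cover the top cycle. Brandt and Geist (2016) show that Fishburn-strategyproofness conflicts with Pareto-optimality for SCCs that depend only on the majority relation.

The closest result is that of Brandt and Lederer (2023). We follow them in working with dominant set rules, and our proof that the top cycle is group-strategyproof adapts theirs. Our proof of the converse is different. Without pairwiseness, Brandt and Lederer (2025) show that Condorcet-consistency, efficiency, and strategyproofness are incompatible when ties are broken by even-chance lotteries. One of their steps, that a unique winner must be a Condorcet winner, has an analogue in our Lemma 3. They also approximate deterministic rules by weakly strategyproof lotteries. The rules in our Theorem 5 are instead exactly deterministic on most profiles.

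Dasgupta and Maskin (2020) also use a continuum of voters, manipulation by coalitions, and generic decisiveness. They characterize majority rule on restricted domains, assuming neutrality and independence of irrelevant alternatives. We assume neither and work on the full domain. Bordes (1976) characterizes the top cycle as the finest SCC satisfying a choice consistency condition, taking majority rule on pairs as given.

## 3 Preliminaries

Let $A$ be a set of $m\ge3$ alternatives and $\mathcal R$ the set of rankings (strict total orders) of $A$. A *profile* is a probability vector $p\in\mathbb R^{\mathcal R}$, where $p(\sigma)$ is the share of voters with ranking $\sigma$. We identify $\sigma$ with the profile in which everybody reports $\sigma$.

We write $x\succ_\sigma y$ if $\sigma$ ranks $x$ above $y$. We write $x\succ_p y$, and say that $x$ *beats* $y$, if more than half of the voters in $p$ do so, and $x\succsim_p y$ if at least half do. For sets, $X\succ Y$ means that $x\succ y$ for all $x\in X$ and $y\in Y$, and likewise for $\succsim$.

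A non-empty set $X$ is *dominant* in $p$ if $X\succ_p A\setminus X$. The dominant sets form a chain, whose smallest member is the *top cycle* $\mathit{TC}(p)$. If $\{x\}$ is dominant, $x$ is the *Condorcet winner*.

### Social Choice Correspondences

An SCC $f$ maps each profile to a non-empty subset of $A$. It is a *dominant set rule* if $f(p)$ is dominant in $p$ for every $p$. It is *finer* than $g$ if $f(p)\subseteq g(p)$ for every $p$. We use the following properties.

- $f$ is *non-imposing* if every alternative is the unique winner at some profile.
- $f$ is *continuous* if $\{p: x\in f(p)\}$ is closed for every $x$. Equivalently, $f(q)\subseteq f(p)$ for all $q$ sufficiently close to $p$.
- $f$ *decides two-horse races* if, for all $a\neq b$, the profiles with a unique winner are dense among those in which everybody ranks $a$ or $b$ first.
- $f$ satisfies the *majority criterion* if an alternative ranked first by more than half of the voters is the unique winner.
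- $f$ is a *Condorcet extension* if a Condorcet winner is always the unique winner.

Continuity is the usual upper hemicontinuity: a small perturbation may break a tie, but it cannot turn a loser into a winner. The first three properties hold for plurality, Borda's rule, maximin, Kemeny's rule, and the top cycle. The third does not say who wins a two-horse race.

### Fishburn's Extension and Strategyproofness

For distinct non-empty sets $X$ and $Y$, let

$$X\succ^F_\sigma Y\quad\text{iff}\quad X\setminus Y\succ_\sigma Y\ \text{ and }\ X\succ_\sigma Y\setminus X .$$

A move from $p$ to a profile $q=p+\varepsilon(\tau-\sigma)$ with $\varepsilon>0$ is a *manipulation* if $f(q)\succ_\sigma^F f(p)$. It describes a voter of weight $\varepsilon$ who gains by reporting $\tau$ instead of $\sigma$. An SCC is *strategyproof* if it admits no manipulation. It is *group-strategyproof* if there are no profiles $p\ne q$ such that $f(q)\succ^F_\sigma f(p)$ for all $\sigma$ with $q(\sigma)<p(\sigma)$.

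We also consider SCCs on *finite profiles* $R$, which are lists of rankings. There, strategyproofness means that no single voter can obtain a preferred set. *Gärdenfors' extension* agrees with Fishburn's on nested sets and otherwise prefers $X$ to $Y$ iff $X\setminus Y\succ_\sigma Y\setminus X$. Strategyproofness refers to Fishburn's extension unless stated otherwise.

## 4 Results

Our main theorem derives dominant sets from axioms that do not refer to majorities. Complete proofs of all theorems are in the appendix.

**Theorem 1.** *Every continuous, non-imposing, and group-strategyproof SCC that decides two-horse races is a dominant set rule.*

For Condorcet extensions, deviations by groups need not be considered.

**Theorem 2.** *Every continuous and strategyproof Condorcet extension is a dominant set rule.*

Both sets of axioms imply the majority criterion and that only Condorcet winners win alone. The rest of the proof is common to the two theorems. Suppose that $Y$ is chosen, $a\in Y$, $b\notin Y$, and half of the voters prefer $b$ to $a$. We gradually let the other half report rankings that start with $a$, followed by the rest of $Y$. By continuity, a new winner can only enter through a tie with all old winners, which strategyproofness forbids. Choosing the counterexample and the new rankings carefully also prevents winners from dropping out. In the end, half of the voters rank $a$ first and $b$ is still unchosen. A few voters who rank $b$ first and $a$ second could now profitably give $a$ an absolute majority, which yields a contradiction.

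The top cycle satisfies all of these axioms, so we obtain two characterizations.

**Corollary 1.** *The top cycle is the finest continuous, non-imposing, and group-strategyproof SCC that decides two-horse races. It is also the finest continuous and strategyproof Condorcet extension.*

We now turn to finite electorates of variable size. Call an SCC *polyhedral* if its outcome depends only on the signs of finitely many integer linear forms in the numbers of voters reporting each ranking. This is a set-valued, integral version of generalized scoring rules (Xia and Conitzer, 2008), and it includes plurality, Borda's rule, instant runoff, Bucklin's rule, maximin, and Kemeny's rule. Following Young (1975), an SCC is *Young-continuous* if, for all $R$ and $R'$, $f(kR+R')\subseteq f(R)$ for all sufficiently large $k$. Here $kR+R'$ consists of $k$ copies of $R$ and one of $R'$.

**Corollary 2.** *On finite electorates, every polyhedral, Young-continuous, and strategyproof Condorcet extension is a dominant set rule.*

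All SCCs characterized by Brandt and Lederer (2023) satisfy these hypotheses, and so do SCCs that are not pairwise (Remark 3). We do not obtain a new proof of their theorem, because continuity is a consequence of their axioms rather than one of them.

The next two theorems drop continuity and fix the number of voters. The first needs no anonymity.

**Theorem 3.** *Let $f$ be a Gärdenfors-strategyproof Condorcet extension for a fixed odd number of voters. Then $\mathit{TC}(R)\subseteq f(R)$ whenever every ranking is reported by at least $m-1$ voters in $R$.*

For fixed $m$, this covers all but an exponentially small fraction of profiles as the electorate grows. The top cycle is Gärdenfors-strategyproof, so the bound is attained. Under Fishburn's extension, the statement is false.

**Theorem 4.** *There is a constant $c$ such that, for all $m\geq 3$ and odd $n\ge3$, some anonymous and strategyproof Condorcet extension for $n$ voters never returns more than $c(\log m+\log\log n)^c$ alternatives.*

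Logarithms are binary. To compare the two theorems, take $m$ copies of every ranking and add an odd number of $O(m^2)$ voters whose top cycle is $A$ (McGarvey, 1953). Theorem 3 forces all $m$ alternatives to be chosen, while the SCC of Theorem 4 chooses $(\log m)^{O(1)}$. This SCC is not meant for practical use. It encodes the transcript of a communication protocol in the choice set, so that no voter can reach a set that he prefers.

Finally, we weaken Condorcet-consistency to the majority criterion. Let $u_\sigma(x)\in[0,1]$ be either the *Borda score*, i.e., the number of alternatives below $x$ divided by $m-1$, or the *approval score*, which is $1$ for the first $\lfloor m/2\rfloor$ alternatives and $0$ for the others. For $x\ne y$, define

$$w_\sigma(x,y)=\begin{cases}1&\text{if $\sigma$ ranks $x$ first or $y$ last,}\\-1&\text{if $\sigma$ ranks $y$ first or $x$ last,}\\u_\sigma(x)-u_\sigma(y)&\text{otherwise.}\end{cases}$$

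For $R=(\sigma_1,\dots,\sigma_n)$, let $f_u(R)=\{x\}$ if $\sum_i w_{\sigma_i}(x,y)\ge1$ for all $y\ne x$, and $f_u(R)=A$ if there is no such $x$.

**Theorem 5.** *The SCC $f_u$ is anonymous, neutral, and Gärdenfors-strategyproof, and it satisfies the majority criterion. On all but a fraction*

$$O\left(\frac{\log m}{\sqrt m}+\frac{(\log m)^{3/2}}{\sqrt n}\right)$$

*of the profiles with $n$ voters, it returns a single alternative, namely the unique one with the highest total score.*

By contrast, the fraction of profiles with a Condorcet winner in a large electorate tends to zero as $m$ grows (May, 1971). For approval scores, the sums are integers, so $f_u$ is also homogeneous, i.e., invariant under replicating the electorate. It then satisfies every hypothesis of Brandt and Lederer's Theorem 1 except pairwiseness.

We close with several remarks.

**Remark 1 (Independence of the axioms).** Each axiom of Theorem 1 is needed. A constant single-valued SCC violates only non-imposition, and plurality violates only group-strategyproofness. Only continuity is violated by the SCC that returns the alternative ranked first by a majority if there is one, and otherwise all alternatives ranked first by somebody. Finally, modify majority comparisons so that, for one fixed pair, $a$ needs more than $1/3$ of the votes against $b$ and $b$ needs more than $2/3$ against $a$. Returning the winner of all comparisons, or $A$ if there is none, only fails to decide two-horse races. None of these SCCs is a dominant set rule.

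**Remark 2 (Individual strategyproofness).** For $m\ge4$, Theorem 1 needs deviations by groups. Let $P_{xy}$ be the set of rankings with $x$ first or $y$ last, and let $\mu_{xy}(p)$ be the largest share of a ranking outside $P_{xy}\cup P_{yx}$. Return $\{x\}$ if $p(P_{xy})-p(P_{yx})>\mu_{xy}(p)$ for all $y\neq x$, and $A$ otherwise. This SCC is continuous and satisfies the majority criterion. It is strategyproof because voters who rank $x$ first cannot help it, voters who rank it last cannot harm it, and a voter who prefers $y$ to $x$ lowers the left-hand side by at most $\mu_{xy}(p)$. Yet $x$ wins alone, although $y$ beats it, if 45% rank $x$ first and the rest split equally between $c,y,x,\dots,d$ and $d,y,x,\dots,c$.

**Remark 3 (Dependence on the majority relation).** The SCCs characterized by Brandt and Lederer (2023) depend only on the majority relation. This does not follow from our axioms. A counterexample returns the Condorcet winner if there is one, otherwise $A\setminus\{x\}$ if a majority ranks some $x$ last, and otherwise $A$. It satisfies the hypotheses of Theorems 1 and 2 and Corollary 2.

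**Remark 4 (Pareto-optimality).** Every SCC covered by Theorem 1, Theorem 2, or Corollary 2 violates Pareto-optimality. If half of the voters report $a,b,c,\dots$ and half report $c,a,b,\dots$, then $b$ is in the top cycle although everybody prefers $a$.

**Remark 5 (Open problem).** We do not know whether Corollary 2 holds for all anonymous and homogeneous SCCs in place of polyhedral ones. Young-continuity alone allows an outcome to change at an irrational threshold without passing through a tie.

## Appendix A: Omitted Proofs

After fixing notation, we derive consequences of strategyproofness in A.2, prove the central lemma in A.3, and deduce the characterizations in A.4. The constructions are in A.5 and A.6.

### A.1 Notation

We write rankings as lists, with dots for the remaining alternatives in any order. We freely use three immediate facts about Fishburn's extension. If $X\subsetneq Y$, then $X\succ^F_\sigma Y$ iff $X\succ_\sigma Y\setminus X$. In the same case, $Y\succ^F_\sigma X$ iff $Y\setminus X\succ_\sigma X$. Finally, $\{a\}$ is better (worse) than $Y\neq\{a\}$ iff $a$ is ranked above (below) all of $Y\setminus\{a\}$.

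An SCC is *locally strategyproof* if every profile $p$ has a neighborhood such that no manipulation leads from $p$ into this neighborhood or from this neighborhood to $p$. We prove Theorem 2 under this weaker condition, which is needed for Corollary 2.

### A.2 Implications of Strategyproofness

The first lemma describes when voters can move the choice set to the top of their rankings without changing it.

**Lemma 1.** *Let $f$ be continuous and locally strategyproof, $Y=f(p)$, and $Y\succ_\sigma A\setminus Y$. Let $p_t=p+t(\sigma-\tau)$ for $0\le t\le T\le p(\tau)$. Suppose that $Y\setminus f(p_t)\succ_\sigma f(p_t)$ whenever $f(p_t)\subsetneq Y$. Then $f(p_T)=Y$.*

*Proof.* Let $s$ be the supremum of all $t$ such that the outcome is $Y$ throughout $[0,t]$. If $s>0$, continuity gives $Y\subseteq f(p_s)$. If this inclusion were strict, voters with ranking $\sigma$ could manipulate from $p_s$ to $p_t$ for $t$ slightly below $s$. Hence $f(p_s)=Y$.

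If $s<T$, there are $t>s$ arbitrarily close to $s$ with $f(p_t)\ne Y$. Continuity gives $f(p_t)\subsetneq Y$, so $Y\succ^F_\sigma f(p_t)$ by assumption. Voters with ranking $\sigma$ can then manipulate from $p_t$ to $p_s$. Thus $s=T$. ∎

Next, we show how majorities emerge from the axioms of Theorem 1.

**Lemma 2.** *Every SCC $f$ satisfying the axioms of Theorem 1 satisfies the majority criterion.*

*Proof.* The outcome $\{a\}$ is preserved when voters switch to rankings with $a$ first, since otherwise they would gain by switching back. It is also preserved when voters who rank $a$ last switch to any ranking, since they prefer every other outcome.

Say that a share $t$ *secures* $a$ if the outcome is $\{a\}$ whenever at least this share ranks $a$ first, and let $\theta_a$ be the infimum of these shares. By non-imposition and the first observation, the share $1$ secures $a$. Continuity and compactness then give $\theta_a<1$. Clearly, $\theta_a+\theta_b\ge1$ for $a\ne b$. We show that equality holds. As $m\ge3$, this implies $\theta_a=1/2$ for all $a$.

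Consider the rankings

$$\alpha=a,b,\dots\qquad \beta=b,a,\dots\qquad \alpha'=a,\dots,b\qquad\beta'=b,\dots,a.$$

Let $(\sigma,\tau)$ be one of $(\alpha,\beta)$, $(\alpha,\beta')$, and $(\alpha',\beta)$, and let $0<u<v<1$. We claim that

$$f(v\sigma+(1-v)\tau)=\{a\}\quad\text{or}\quad f(u\sigma+(1-u)\tau)=\{b\}.\tag{1}$$

There are profiles $p$ with a unique winner arbitrarily close to the midpoint of these two profiles. One of $a,b$ is ranked above all of $A\setminus\{a,b\}$ by both $\sigma$ and $\tau$. If $p$ is close enough, the voters with these rankings can secure that alternative, so group-strategyproofness implies that the winner is $a$ or $b$. We may also assume $p(\sigma)\ge u$ and $p(\tau)\ge1-v$. If $a$ wins, we keep a share $1-v$ at $\tau$ and move everybody else to $\sigma$. If $b$ wins, we keep a share $u$ at $\sigma$ and move everybody else to $\tau$. This proves (1).

Suppose now that $\theta_a+\theta_b>1$, and choose $1-\theta_b<t_1<t_2<t_3<t_4<\theta_a$. By (1), one of two cases applies.

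First, let $f(t_3\alpha+(1-t_3)\beta)=\{a\}$. Strategyproofness implies $f(t_3\alpha+(1-t_3)\beta')\ne\{b\}$, so (1) gives $f(t_4\alpha+(1-t_4)\beta')=\{a\}$. By the two initial observations, $t_4$ secures $a$, contradicting $t_4<\theta_a$.

Second, let $f(t_2\alpha+(1-t_2)\beta)=\{b\}$. Then $f(t_2\alpha'+(1-t_2)\beta)\ne\{a\}$, so (1) gives $f(t_1\alpha'+(1-t_1)\beta)=\{b\}$. Hence $1-t_1$ secures $b$, contradicting $1-t_1<\theta_b$. ∎

Call an SCC *admissible* if it is continuous and locally strategyproof, satisfies the majority criterion, and returns $\{a\}$ only if $a$ is the Condorcet winner.

**Lemma 3.** *An SCC $f$ is admissible if it satisfies the axioms of Theorem 1 or is a continuous and locally strategyproof Condorcet extension.*

*Proof.* The majority criterion holds in both cases. Suppose that $f(p)=\{a\}$ and $b\succsim_p a$ for some $b\ne a$. Keep a share $1/2$ of voters who prefer $b$ to $a$, and move all others to the ranking $a,b,\dots$. By Lemma 1, the resulting profile $q$ has outcome $\{a\}$. By continuity, so does $q'=(1-\varepsilon)q+\varepsilon\rho$ for $\rho=b,a,\dots$ and small $\varepsilon>0$.

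However, $b$ is the Condorcet winner in $q'$. This is impossible for a Condorcet extension. Under the axioms of Theorem 1, the majority that prefers $b$ to $a$ could obtain $\{b\}$ by ranking it first, contradicting group-strategyproofness. ∎

### A.3 Consequences of the Majority Criterion

We first identify profiles at which a particular alternative must be chosen.

**Lemma 4.** *Let $f$ be admissible. If half of the voters in $q$ rank $a$ first and the other half prefer $b$ to $a$, then $b\in f(q)$.*

*Proof.* Suppose not. Let $\rho=b,a,\dots$, let $\sigma$ rank $a$ first, and define $q_t=(1-\varepsilon)q+(\varepsilon-t)\rho+t\sigma$ for $t\in[0,\varepsilon]$. For small $\varepsilon>0$, continuity gives $b\notin f(q_t)$ for all $t$. Since $b$ beats $a$ in $q_0$, we have $f(q_0)\ne\{a\}$, while $f(q_\varepsilon)=\{a\}$ by the majority criterion.

By continuity, there is a largest $s$ with $f(q_s)\ne\{a\}$, and $s<\varepsilon$. As $b\notin f(q_s)$, we have $\{a\}\succ^F_\rho f(q_s)$. Moving from $q_s$ to $q_t$ is thus a manipulation for every $t>s$, a contradiction. ∎

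The next lemma transforms a minimal counterexample into a profile of this form.

**Lemma 5.** *Every admissible SCC $f$ is a dominant set rule.*

*Proof.* Suppose that $Y=f(p)$ is not dominant in $p$. Choose $p$ so that $|Y|$ is minimal and, subject to this, the number $k$ of dominant sets contained in $Y$ is minimal. Denote these sets by $D_1\subsetneq\dots\subsetneq D_k$ and let $D_0=\emptyset$.

**Step 1: Constructing a path.** Let $C$ be the top cycle of the majority relation restricted to $Y\setminus D_k$. The set $D_k\cup C$ is not dominant, although $D_k\succ_p A\setminus D_k$ and $C\succ_p Y\setminus(D_k\cup C)$. Hence there are $a\in C$ and $b\notin Y$ with $b\succsim_p a$.

For each ranking $\tau$, let $\tau^*$ consist of the following blocks, each ordered internally as in $\tau$:

$$a,\quad Y\setminus(D_k\cup\{a\}),\quad D_k\setminus D_{k-1},\quad\dots,\quad D_1\setminus D_0,\quad A\setminus Y .$$

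Keep a share $1/2$ of voters who prefer $b$ to $a$. For one ranking $\tau$ after another, continuously move the other voters whose original ranking is $\tau$ to $\tau^*$. This defines a path from $p$ to a profile $p^*$. Lemma 4 shows that $b\in f(p^*)$.

Let $q$ be the first profile on the path at which one of $D_1,\dots,D_k$ is not dominant, and let $q=p^*$ if this never happens. This is well defined because dominance is an open condition. At every profile $r$ up to and including $q$, we have $b\succsim_r a$ and $D_i\succsim_r A\setminus D_i$ for all $i$.

**Step 2: Every set $Z\subseteq Y$ that is dominant in such a profile $r$ is one of $D_1,\dots,D_k$.** We have $a\notin Z$ because $b\succsim_r a$. Moreover, $Z$ and $D_i$ are nested for every $i$, since $z\in Z\setminus D_i$ and $d\in D_i\setminus Z$ would satisfy both $z\succ_r d$ and $d\succsim_r z$.

Suppose that $D_k\subsetneq Z$. Within $Y\setminus D_k$, comparisons have changed only in favor of $a$, which is not in $Z$. Hence $Z\setminus D_k\succ_p Y\setminus Z$. The definition of $C$ then gives $a\in C\subseteq Z$, a contradiction.

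Thus $D_{i-1}\subsetneq Z\subseteq D_i$ for some $i\geq1$. Comparisons within $D_i\setminus D_{i-1}$ have not changed, so $Z\setminus D_{i-1}\succ_p D_i\setminus Z$. It follows that $Z$ is dominant in $p$, and so $Z=D_i$.

**Step 3: Deriving the contradiction.** Suppose that $f(r)\subsetneq Y$ at a profile $r$ between $p$ and $q$. By the minimality of $|Y|$, the set $f(r)$ is dominant in $r$, so it equals some $D_i$ by Step 2. By construction, $Y\setminus D_i\succ_{\tau^*}D_i$ for all $\tau$. Lemma 1 therefore applies to each successive segment of the path up to $q$, and $f(q)=Y$.

Since $b\in f(p^*)$, we have $q\ne p^*$, so some $D_i$ is not dominant in $q$. By Step 2, fewer than $k$ subsets of $Y$ are dominant in $q$. The set $Y$ itself is not dominant because $b\succsim_q a$. This contradicts the minimality of $k$. ∎

### A.4 Proofs of the Main Results

*Proof of Theorems 1 and 2.* Combine Lemmas 3 and 5. ∎

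*Proof of Corollary 1.* Every dominant set contains the top cycle, so it remains to verify the axioms for $\mathit{TC}$. It is continuous because dominance is an open condition. As a Condorcet extension, it is non-imposing and decides two-horse races.

Suppose that a group manipulates from $p$ to $q$, and let $X=\mathit{TC}(p)$ and $Y=\mathit{TC}(q)$. If all deviators prefer $y$ to $x$, the support for $y$ against $x$ cannot increase. If $Y\not\subseteq X$, this gives $X\succ_q Y\setminus X$. Since $Y$ is dominant in $q$, it follows that $X\subsetneq Y$ and that $X$ is dominant in $q$, a contradiction. If $Y\subsetneq X$, then $Y\succ_q X\setminus Y$ implies $Y\succ_p X\setminus Y$. So $Y$ is dominant in $p$, again a contradiction. ∎

This argument also covers Gärdenfors' extension. For non-nested sets, it gives $X\setminus Y\succ_q Y\setminus X$, contrary to the dominance of $Y$.

*Proof of Corollary 2.* View finite profiles as vectors of counts, and add all coordinates and all majority margins to the linear forms defining $f$. A solvable system of rational linear equations and strict inequalities has a rational solution. Hence every real profile $p$ has the same signs as some finite profile $R$, and $\bar f(p)=f(R)$ defines a Condorcet extension on real profiles.

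Fix such $p$ and $R$. Let $q$ be so close to $p$ that all forms that are non-zero at $p$ keep their signs. If $R'$ has the signs of $q$, then so does $kR+R'$. Young-continuity gives $\bar f(q)\subseteq\bar f(p)$, so $\bar f$ is continuous.

If moreover $q=p+\varepsilon(\sigma-\tau)$ with $\varepsilon>0$ and $\sigma\neq\tau$, then $kR+\sigma-\tau$ is a finite profile with the signs of $q$ for large $k$. A manipulation between $p$ and $q$, in either direction, would thus give a manipulation by one voter between $kR$ and $kR+\sigma-\tau$. So $\bar f$ is locally strategyproof, and Lemmas 3 and 5 apply. ∎

*Proof of Theorem 3.* As the case $f(R)=A$ is trivial, it suffices to show that $\mathit{TC}(R)\subseteq f(R)$ whenever every ranking occurs at least $|f(R)|$ times. Take a counterexample in which $Y=f(R)$ is smallest. Then $Y$ contains no dominant set. Let $C$ be the top cycle within $Y$. As $C$ is not dominant and there are no majority ties, some $b\notin Y$ beats some $a\in C$.

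Set aside $|Y|-1$ voters of each ranking. They cancel in every majority comparison. Of the remaining $2h+1$ voters, keep $h+1$ who prefer $b$ to $a$, including one with a ranking $\rho=b,a,\dots$. One at a time, let the other $h$ voters report $a$ first, then $Y\setminus\{a\}$ in their original order, then $b$, and then the rest.

Throughout, $b$ beats $a$, and comparisons within $Y$ change only in favor of $a$. As in Step 2 of Lemma 5 with $k=0$, no subset of $Y$ becomes dominant. We claim that each step preserves the outcome $Y$. Under Gärdenfors' extension, the new ranking prefers $Y$ to every set not contained in $Y$, so the new outcome is a subset of $Y$. A proper subset would contain the top cycle by minimality, because each ranking still occurs at least $|Y|-1$ times. This proves the claim.

In the final profile, the $h$ modified voters and the voter with ranking $\rho$ all prefer $a$ to every alternative except $b$. The latter voter can thus make $a$ the Condorcet winner by ranking it first. This is a manipulation unless $Y=\{a\}$. But in that case the same $h+1$ voters prefer $b$ to every alternative except $a$. As $b$ also beats $a$, it is the Condorcet winner, a contradiction. ∎

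### A.5 Small Choice Sets without Continuity

We use the number-on-the-forehead model of Chandra et al. (1983). Let $\lambda=\log m+\log\log n$. Suppose that the voters are divided into $k$ possibly empty groups. Let $z_j$ list, for all pairs $(x,y)$, how many voters in group $j$ prefer $x$ to $y$, using $L=\lceil\log(n+1)\rceil$ bits per number. There are $k$ players, and player $j$ sees all lists except $z_j$. The players write bits on a public board, whose content determines who writes next and when they stop.

**Lemma 6.** *For some $k=\lambda^{O(1)}$, there is a deterministic protocol with $\lambda^{O(1)}$ bits whose transcript determines a set $S$ of $O(\log m)$ alternatives. If there is no Condorcet winner, every alternative is beaten by a member of $S$.*

The proof uses the techniques of Håstad and Goldmann (1991) and Beigel and Tarui (1994), together with three known facts. A *probabilistic polynomial* for a Boolean function is a random polynomial over $\mathbb F_2$ that errs with probability at most $\varepsilon$ on each input.

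1. Symmetric functions of $k$ bits have probabilistic polynomials of degree $O(\sqrt{k\log(1/\varepsilon)})$ (Alman and Williams, 2015, Theorem 1.2).
2. AND/OR/NOT circuits with unbounded fan-in, size $s$, and constant depth have probabilistic polynomials of degree $(\log(s/\varepsilon))^{O(1)}$ (Razborov, 1987; Smolensky, 1987).
3. Such circuits of size polynomial in $N$ can add $O(\log N)$ numbers of $N$ bits and compare two such numbers (Vollmer, 1999, Chapter 1).

*Proof.* We first show how the players can count the true statements in a public list of at most $m^2$ conjunctions of majority comparisons.

Each comparison asks whether a sum of $k$ numbers exceeds $n/2$. For each bit position, count the ones among these numbers. The binary digits of this count are symmetric functions of $k$ bits, and regrouping these digits leaves $\lceil\log(k+1)\rceil$ numbers to add. By Fact 3, each conjunction is thus a constant-depth circuit of size $\mathrm{poly}(m,k,L)$ applied to symmetric functions. Facts 1 and 2 and a union bound give it a probabilistic polynomial with error $1/(8m^2)$ and degree $\sqrt k\,(\lambda+\log k)^{O(1)}$.

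The input has at most $km^2L$ bits. By Hoeffding's inequality and a union bound over inputs, we can fix $s=\mathrm{poly}(m,k,L)$ polynomials per conjunction such that, on every input, at most a fraction $1/(4m^2)$ of them err. If $V$ of all these polynomials evaluate to $1$, the desired count is the integer nearest to $V/s$.

Regard the polynomials as integer polynomials. The map $\phi(v)=3v^2-2v^3$ sends numbers congruent to $0$ or $1$ modulo $M$ to numbers with the same residue modulo $M^2$. Applying it $\lceil\log\log(m^2s+1)\rceil$ times to each polynomial and summing expresses $V$ as the residue of one polynomial modulo some $M>m^2s$, where $\log M=O(\lambda+\log k)$. The degree is still $\sqrt k\,(\lambda+\log k)^{O(1)}$, which is less than $k$ if $k$ is a sufficiently large fixed power of $\lceil\lambda\rceil$. Each monomial then avoids some $z_j$ and can be assigned to player $j$. Every player announces the sum of his monomials modulo $M$. One count therefore costs $\lambda^{O(1)}$ bits.

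We now build $S$ greedily, starting with $P=\emptyset$. Let $W$ consist of the alternatives outside $P$ that beat all members of $P$. For any public set $U$, one count gives $|U\cap W|$ and another gives the number of wins of members of $U\cap W$ against members of $W$. If $W\ne\emptyset$, its members have $(|W|-1)/2$ such wins on average. Starting from $U=A$, repeatedly halve $U$, keeping a half that meets $W$ and attains at least this average. This finds a member of $W$ that beats at least half of the others, and we add it to $P$.

After $O(\log m)$ rounds, $W$ is empty. For each $a\in P$, another binary search finds an alternative that beats $a$, if there is one. Let $S$ consist of $P$ and these alternatives. In total, we have used $O(\log^2m)$ counts. ∎

*Proof of Theorem 4.* A *state* $t$ consists of counters $c_1,\dots,c_k\in\mathbb Z_5$ and a transcript of the protocol. Let $S(t)$ be the set determined by this transcript. The number $T$ of states satisfies $\log T=\lambda^{O(1)}$.

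**Step 1: Encoding states as choice sets.** Fix $B\subseteq A$ of size $\lceil C(\log T+\log m)\rceil$ for a large constant $C$. If $A$ is too small for this, the top cycle already meets the claimed bound. Let $Y(t)=S(t)\cup K(t)$, where the sets $K(t)$ are independent, uniformly random subsets of $B$.

For four distinct states, the probability that some of the 16 membership patterns in their sets $Y(t)$ is realized by no alternative is at most $16(15/16)^{|B|-O(\log m)}<T^{-4}$. We can thus fix the sets so that all patterns are realized for any four states. In particular, the sets are distinct and non-empty, and they have size $\lambda^{O(1)}$.

We claim that each ranking $\sigma$ has at most one pair $(t,t')$ with $Y(t')\succ^F_\sigma Y(t)$. If $Y'\succ^F_\sigma Y$ and $Z'\succ^F_\sigma Z$ for four distinct sets, take $x\in(Y'\setminus Y)\cap(Z\setminus Z')$ and $y\in(Y\setminus Y')\cap(Z'\setminus Z)$. Then $x\succ_\sigma y$ and $y\succ_\sigma x$. If a set $X$ is comparable to two others $Y$ and $Z$, then $X\cap Y$ or $X\setminus Y$ is an initial segment of $\sigma$ restricted to $X$, and likewise for $Z$. Initial segments are nested, so a pattern is missing. As $\succ^F_\sigma$ is asymmetric, the claim follows.

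**Step 2: Defining the SCC.** We give each ranking a group and a sign. Suppose that its pair is $(t,t')$, with counters $c$ and $c'$. If $c\ne c'$, its group $j$ is the first index with $c_j\ne c'_j$. Otherwise, $j$ is the player who writes the first bit at which the two transcripts differ. Its sign is $+1$ if $c'_j-c_j\in\{0,1,2\}$ and $-1$ if $c'_j-c_j\in\{3,4\}$. Rankings without a pair get group $1$ and sign $+1$.

Given $R$, divide the voters into groups according to their reports. Let $t(R)$ consist of the resulting transcript and, for each group, the sum of its voters' signs modulo $5$. The SCC $f$ returns the Condorcet winner if there is one, and $Y(t(R))$ otherwise. It is anonymous and meets the size bound.

**Step 3: Strategyproofness.** At every profile, each alternative other than a Condorcet winner is beaten by a chosen alternative. Suppose that a voter with ranking $\sigma$ manipulates from $R$ to $R'$.

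If $R'$ has a Condorcet winner $a$, some $b\in f(R)$ beats $a$ in $R$. The voter prefers $a$ to $b$, so $b$ still beats $a$ in $R'$, a contradiction. If $R$ has a Condorcet winner $a$, some $b\in f(R')$ beats $a$ in $R'$. The voter prefers $b$ to $a$, so $b$ already beats $a$ in $R$, again a contradiction.

Hence $(t(R),t(R'))$ is the pair of $\sigma$. Let $j$ be its group and $h$ its sign. If the voter leaves group $j$ or changes his sign, counter $j$ changes by $-h$ or $-2h$. By the choice of $h$, neither equals $c'_j-c_j$ modulo $5$. He therefore keeps his group and sign, so all counters are unchanged and only $z_j$ can change. By the definition of $j$, player $j$ then writes the first bit at which the transcripts differ. But up to this point he has seen the same lists and the same board in both runs, a contradiction. ∎

### A.6 Almost Single-Valued SCCs

*Proof of Theorem 5.* The SCC is well defined because $w_\sigma(x,y)=-w_\sigma(y,x)$. Anonymity, neutrality, and the majority criterion are immediate.

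A voter prefers $\{x\}$ to $A$ only if he ranks $x$ first, in which case all his weights for $x$ are already maximal. He prefers $A$ to $\{x\}$ only if he ranks $x$ last, in which case they are already minimal. To change $\{x\}$ into $\{y\}$, he must lower the sum for $(x,y)$ by $2$. This requires $w_\sigma(x,y)=1$ and hence $x\succ_\sigma y$. Thus $f_u$ is Gärdenfors-strategyproof.

Now draw the rankings independently and uniformly, and let $U(x)$ be the total score of $x$. The difference $w_\sigma(x,y)-u_\sigma(x)+u_\sigma(y)$ is bounded, has mean zero, and is non-zero with probability at most $4/m$. Let $\delta=C(\sqrt{n\log m/m}+\log m)$ for a large constant $C$. By Bernstein's inequality and a union bound, with probability at least $1-1/m$,

$$\Big|\sum_i w_{\sigma_i}(x,y)-U(x)+U(y)\Big|\le\delta-1\quad\text{for all }x\ne y.\tag{2}$$

Call $x$ *close* if $U(x)\ge\max_yU(y)-\delta$. If (2) holds and only $x$ is close, then $f_u(R)=\{x\}$. Let $\eta=\delta\sqrt{\log m/n}$, which has the order stated in the theorem. We may assume that $\eta$ is smaller than a suitable constant. Some alternative is always close, so it suffices to show that the expected number of close alternatives is at most $1+O(\eta)$.

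Fix $x$, and let $h=\lfloor m/2\rfloor$ and $\theta=24\delta/n<1$. Modify each ranking independently: if $x$ is in one of the last $h$ positions, move it up by $m-h$ positions with probability $\theta$. Each modification increases $U(x)$ by at least $1/2$ and increases no other score. The number of modifications is binomial with mean at least $8\delta$, so Chernoff's bound shows that it exceeds $2\delta$ with probability at least $1-m^{-2}$. Let $Q$ be the distribution of the modified profile, and let $E_x$ be the event that $x$ alone has the highest score. Then

$$\Pr(x\text{ is close})\le Q(E_x)+m^{-2}.$$

The density of $Q$ with respect to the uniform distribution is $\prod_i(1+\theta\xi_i)$, where $\xi_i$ is $1$ if voter $i$ ranks $x$ among the first $h$ alternatives, $-1$ if he ranks it among the last $h$, and $0$ otherwise. Under $Q$, the $\xi_i$ are independent with mean at most $\theta$. By Hoeffding's inequality, except with $Q$-probability $m^{-2}$, the density is at most

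$$\exp\big(n\theta^2+2\theta\sqrt{n\ln m}\big)=1+O(\eta).$$

By symmetry, $\Pr(E_x)\le1/m$. Hence $\Pr(x\text{ is close})\le(1+O(\eta))/m+2m^{-2}$. Summing over $x$ and using $1/m=O(\eta)$ completes the proof. ∎
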